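\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Hom}{Hom}

\title{Instantons and planar contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that planarity of a contact 3-manifold is not decided by the homology of its symplectic fillings and caps.
We construct Stein domains that have the homology, intersection form and first Chern class of a boundary sum of Milnor fibers of $A_n$-singularities, and that embed symplectically in a blow-up of the 4-ball in the same homological position, but whose boundaries are not planar.
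The planarity obstructions of Etnyre, Ozsv\'ath--Stipsicz--Szab\'o, Wand, and Ghiggini--Golla--Plamenevskaya all vanish for these examples.
We detect them with an obstruction that comes from $SU(2)$ gauge theory and depends only on the oriented 3-manifold.
It also rules out planar multilink open books, and Stein cobordisms to planar contact manifolds.
\end{abstract}

\maketitle

\section{Introduction and background}

A contact 3-manifold is \emph{planar} if it is supported by an open book with pages of genus zero.
Planar contact manifolds are unusually tractable: Wendl's theorem~\cite{We} turns the classification of their symplectic fillings into a factorization problem for the monodromy.
It is therefore natural to ask how one can recognize them.

Several necessary conditions are known.
Etnyre showed that the fillings of a planar contact manifold are negative definite and have connected boundary~\cite{Etn}.
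Ozsv\'ath, Stipsicz and Szab\'o showed that the contact invariant lies in the image of every power of $U$~\cite{OSS}.
Wand showed that $\chi+\sigma$ takes the same value on all Stein fillings~\cite{Wand}.
Ghiggini, Golla and Plamenevskaya excluded symplectic surfaces of positive genus from the fillings, and described their lattices~\cite{GGP}.
For a minimal filling, $H_2$ is the kernel in $\ZZ^m$ of a matrix of zeros and ones with no zero column, the intersection form is $-\sum x_i^2$, and the first Chern class is $\sum x_i$.

These conditions reflect one geometric fact.
Capping off the binding gives a strong symplectic cobordism from a planar contact manifold to $(S^3,\xi_{\std})$, and the homology of this cobordism has a special form.
For links of normal surface singularities, information of this kind is enough.
It decides planarity of the canonical contact structure~\cite[Theorem~1.2]{GGP}, and Beke and Plamenevskaya used it to determine which links have a planar \emph{multilink} open book~\cite{BP}.
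(In a multilink open book, a page may meet a binding component in several parallel longitudes.)
One might hope that it is enough in general.
We show that it is not.

Our model for comparison is the Milnor fiber of the $A_{n-1}$-singularity.
It has planar boundary $L(n,n-1)$, and it embeds in the 4-ball blown up at $n$ points.
We write $A_{n-1}$ also for its negative definite intersection lattice.
All contact manifolds are closed, connected and co-oriented, and they are oriented by their contact structures.

\begin{theorem}\label{main}
There are positive integers $k$ and $n_0$ such that, for every $n\ge n_0$, there is a Stein domain $W_n$, with contact boundary $(Y_n,\xi_n)$, that has the following properties.
\begin{enumerate}
\item $H_1(W_n)=0$, $c_1(W_n)=0$, and the intersection lattice of $W_n$ is $A_{n-1}^{\oplus k}$.
\item $W_n$ embeds symplectically in the standard $4$-ball blown up at $kn$ points.
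\item No weakly fillable contact structure on $Y_n$ is planar. In particular, $\xi_n$ is not planar.
\end{enumerate}
\end{theorem}

We have $H_1(Y_n)=(\ZZ/n)^k$, so these manifolds are pairwise distinct rational homology spheres.
The next statement says that none of the obstructions listed above distinguishes $(Y_n,\xi_n)$ from the planar manifold $\#^kL(n,n-1)$.

\begin{theorem}\label{invisible}
There is a strong symplectic cobordism $Z_n$ from $(Y_n,\xi_n)$ to $(S^3,\xi_{\std})$ such that $H_1(Z_n)=0$ and $H_2(Z_n)$ has a basis $h_1,\dots,h_k$ with
\[
h_i\cdot h_j=-n\,\delta_{ij},\qquad \langle c_1(Z_n),h_i\rangle=n.
\]
Consequently, the following hold.
\begin{enumerate}
\item Every weak filling $W$ of $(Y_n,\xi_n)$ has connected boundary, satisfies $\chi(W)+\sigma(W)=1$, and contains no closed symplectic surface of positive genus.
\item The invariant $c^+(\xi_n)\in HF^+(-Y_n;\ZZ/2)$ is in the image of $U^d$ for every $d$.
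\item Every weak filling has $H_1=0$ and lattice $A_{n-1}^{\oplus k}\oplus\langle-1\rangle^{\oplus s}$ for some $s\geq 0$, with $c_1$ vanishing on $A_{n-1}^{\oplus k}$. For Stein fillings, $s=0$.
\end{enumerate}
\end{theorem}

What does distinguish them is the fundamental group of the cobordism.
For a planar manifold, the capping cobordism is simply connected.
This leads to a condition on the 3-manifold alone.

\begin{definition}\label{def:A}
An oriented rational homology sphere has \emph{property~(A)} if it is the boundary of a smooth, compact, positive definite 4-manifold with finite abelian fundamental group.
(We allow $b_2=0$.)
\end{definition}

\begin{theorem}\label{obstruction}
Let $(Y,\xi)$ be a contact rational homology sphere. Then $Y$ has property~(A) in each of the following cases:
\begin{enumerate}
\item $\xi$ is weakly fillable, and is supported by a planar open book or a planar multilink open book;
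\item $\xi$ is weakly fillable, and there is a Stein cobordism from $(Y,\xi)$ to a contact manifold supported by such an open book;
\item $\xi$ is planar and $c^+(\xi)\neq0$.
\end{enumerate}
\end{theorem}

This follows quickly from known structure theorems.
It becomes useful through a theorem of Taubes~\cite{Taubes}, as extended by Daemi~\cite{Daemi}: if $P$ is the Poincar\'e homology sphere, then $P\#{-P}$ does not have property~(A), although it bounds a homology ball.
The manifold $P\#{-P}$ is not itself of any use to us, since it has no tight contact structure~\cite{EH}.
Our main task is to transfer the failure of property~(A) to a Stein fillable manifold that is cobordant to the standard sphere.

\begin{theorem}\label{nonbounding}
The manifolds $Y_n$ do not have property~(A).
\end{theorem}

\begin{cor}\label{strong}
No weakly fillable contact structure on $Y_n$ is supported by a planar multilink open book, or has a Stein cobordism to a planar contact manifold.
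No contact structure on $Y_n$ with non-zero contact invariant is planar.
Every strong symplectic cobordism from $(Y_n,\xi_n)$ to $(S^3,\xi_{\std})$ has non-abelian fundamental group.
\end{cor}

The same phenomenon can be attached to any planar filling with rational homology sphere boundary.
Examples are the Milnor fibers of rational singularities with reduced fundamental cycle.

\begin{cor}\label{sums}
Let $W'$ be a Stein filling of a planar rational homology sphere.
Then $W_n\natural W'$ embeds symplectically in a blow-up of the $4$-ball, but no weakly fillable contact structure on its boundary is planar.
\end{cor}

We now compare these results with earlier work.
Non-planar contact manifolds with a strong cobordism to $(S^3,\xi_{\std})$ were already known.
Links of sandwiched singularities with non-reduced fundamental cycle are examples~\cite{GGP,BP}.
Those are detected by their lattices, and they do have planar multilink open books.
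As far as we know, the manifolds $Y_n$ are the first non-planar examples for which all four obstructions above are shown to vanish.

Sato and Taniguchi used Taubes's work to obstruct simply connected definite 4-manifolds bounded by rational homology spheres~\cite{ST}.
Daemi, Lidman and Miller Eismeier used instantons to obstruct embeddings of 3-manifolds in symplectic 4-manifolds~\cite{DLM}.
We are not aware of a previous application of instantons to planarity.
Our construction uses two further ideas from the literature: the description of 3-manifolds in $S^4$ by links with two trivial sublinks~\cite{Lick}, and the removal of Lagrangian disks from a Stein domain~\cite{CET}.

We do not characterize planarity, and some natural questions remain.
We do not know whether there are examples like ours among integral homology spheres.
We also do not know whether a \emph{simply connected} cobordism to $(S^3,\xi_{\std})$ with the right homology forces planarity.

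\subsubsection*{Organization:}
In Section~\ref{sec:gauge} we prove Theorem~\ref{obstruction}, and show that the failure of property~(A) survives large surgeries on null-homotopic links.
In Section~\ref{sec:diagram} we replace $P\#{-P}$ by a homology sphere with a convenient surgery diagram.
In Section~\ref{sec:stein} we construct $W_n$, and prove Theorems~\ref{main} and~\ref{nonbounding} and the two corollaries.
Theorem~\ref{invisible} is proved in Section~\ref{sec:homology}.

\section{The gauge-theoretic obstruction}\label{sec:gauge}

A cobordism from $Y$ to $Y'$ is connected and has oriented boundary $-Y\sqcup Y'$.
In the symplectic case, $Y$ is the concave end.
Homology is taken with integer coefficients.

We use three facts about symplectic fillings.
First, a weak filling of a rational homology sphere can be made strong by attaching a collar~\cite{OO,El}.
Second, every filling of $(S^3,\xi_{\std})$ has connected boundary and is a blow-up of the ball, up to deformation~\cite{McD,Etn}.
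The third fact is due to Wendl~\cite{We} for open books and to Min, Roy and Wang~\cite{MRW} for multilinks; see also~\cite[Section~3]{BP}.

\begin{theorem}[\cite{We,MRW}]\label{structure}
Let $W$ be a strong filling of a contact manifold supported by a planar multilink open book.
Then $W$ is diffeomorphic to the complement, in a blow-up of $S^2\times D^2$, of a tubular neighborhood of a non-empty union of disjoint, properly embedded disks.
Each disk projects to $D^2$ with positive degree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Case (1) is the special case of (2) in which the cobordism is a product.
For (2), let $W$ be a strong filling of $(Y,\xi)$, and let $S$ be the Stein cobordism, with convex end $Y'$.
Apply Theorem~\ref{structure} to the filling $W\cup S$ of $Y'$.
The neighborhoods of the disks, together with a collar of $S^2\times S^1$, form a cobordism $V$ from $Y'$ to $S^2\times S^1$.
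Since $S\cup V$ lies in a blow-up of $S^2\times D^2$, we have $b_2^+(S\cup V)=0$.

Set $N=S\cup V\cup(B^3\times S^1)$.
The map $H_1(S^2\times S^1)\to H_1(B^3\times S^1)$ is injective.
By the Mayer--Vietoris sequence, $H_2(S\cup V)\to H_2(N)$ is onto, so $b_2^+(N)=0$.

Viewed upside down, $V$ consists of 2-handles, and $S$ consists of 2-handles and 3-handles.
Hence $N$ is built from $B^3\times S^1$ using handles of index 2 and 3.
The 2-handles of $V$ are attached along curves of positive degree in $S^1$, so $\pi_1(N)$ is finite cyclic.
The boundary of $-N$ is the rational homology sphere $Y$, so $-N$ is positive definite, as required.

For (3), cap off all but one of the binding components.
This gives a cobordism $V$ from $Y$ to $S^3$ that consists of 2-handles.
Baldwin showed that, for each capping cobordism, there is a spin$^c$ structure whose map takes the contact invariant of the capped open book to that of the original one~\cite[Theorem~1.2]{Bal}.
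By the composition law, $c^+(\xi)$ is a sum of terms $F^+_{V,\mathfrak s}(c^+(\xi_{\std}))$.
The class $c^+(\xi_{\std})$ comes from $HF^\infty$, and the maps $F^\infty_{V,\mathfrak s}$ vanish if $b_2^+(V)>0$~\cite[Lemma~8.2]{OS4}.
So $b_2^+(V)=0$, and $-(V\cup B^4)$ is a simply connected, positive definite manifold bounded by $Y$.
\end{proof}

The input from gauge theory is the following.
The simply connected case goes back to Taubes~\cite[Proposition~1.7]{Taubes}.

\begin{prop}[\cite{Taubes,Daemi}]\label{taubes}
The manifold $P\#{-P}$ does not have property~(A).
\end{prop}

\begin{proof}
We quote two results on Daemi's invariant $\Gamma$.
The first is that $\Gamma_P(1)=1/120$, so that this value is finite~\cite[Theorem~6]{Daemi}.
The second concerns a cobordism $N'$ from $P$ to $P$ with $b_1=b_2^+=0$.
It says that $\Gamma_P(1)\le\Gamma_P(1)-\eta(N')$, where $\eta(N')>0$ unless $\pi_1(N')$ has an $SU(2)$-representation that is non-trivial on both ends~\cite[Theorem~3]{Daemi}.
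Together they show that such a representation always exists.

Suppose that $N$ is as in Definition~\ref{def:A}, with $\d N=P\#{-P}$.
Attach a 3-handle to $-N$ along the connected sum sphere.
We obtain a cobordism $N'$ as above, with abelian fundamental group.
Since $\pi_1(P)$ is perfect, it maps trivially to $\pi_1(N')$, a contradiction.
\end{proof}

The next lemma is standard Kirby calculus.

\begin{lemma}\label{large}
Let $L$ be a link in an integral homology sphere $Y_0$, with null-homotopic components.
There is an integer $n_1$ with the following property.
If $Y$ is obtained by integral surgery on $L$ with all framings at least $n_1$, then there is a cobordism $E$ from $Y$ to $Y_0$ that consists of $2$-handles and has $b_2^-(E)=0$.
\end{lemma}

\begin{proof}
The link $L$ can be turned into an unlink by finitely many crossing changes, say $q$ of them, along disjoint arcs.
A crossing change of either sign can be realized by a left-handed full twist on two strands, if the circle around the two strands is chosen appropriately.
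This twist is the effect of blowing down the circle with framing $+1$, and it lowers each framing by at most $4$.

Let $n_1=4q+1$.
Add these $q$ circles to the diagram.
Add also $(+1)$-framed meridians of $L$, as many as are needed so that blowing down all the new circles turns $L$ into an unlink with framings $+1$.
The trace of the enlarged link on $Y_0\times[0,1]$ is then a connected sum of $Y_0\times[0,1]$ with copies of $\mathbb{CP}^2$.
Take $E$ to be the part of this trace formed by the handles along the new circles.
\end{proof}

\begin{prop}\label{transfer}
Let $C$ be a homology cobordism from $Y_0$ to $P\#{-P}$ such that $\pi_1(C)$ is normally generated by the image of $\pi_1(Y_0)$.
Let $Y$ be a rational homology sphere obtained from $Y_0$ as in Lemma~\ref{large}.
Then $Y$ does not have property~(A).
\end{prop}

\begin{proof}
Suppose that $Y=\d N$ with $N$ as in Definition~\ref{def:A}.
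All gluings are along rational homology spheres, so $N\cup E\cup C$ is positive definite.
The group $G=\pi_1(N\cup E)$ is a quotient of $\pi_1(N)$, so it is finite abelian.
Since $\pi_1(Y_0)$ is perfect, it maps trivially to $G$.
Van Kampen's theorem then gives
\[
\pi_1(N\cup E\cup C)=G*\big(\pi_1(C)/\langle\!\langle\pi_1(Y_0)\rangle\!\rangle\big)=G.
\]
This contradicts Proposition~\ref{taubes}.
\end{proof}

\section{A surgery diagram with two trivial sublinks}\label{sec:diagram}

We need a manifold $Y_0$ as in Proposition~\ref{transfer} whose surgery diagram can be made Legendrian in a controlled way.
Surgery with zero framings on a union of two unlinks always embeds in $S^4$ (compare~\cite{Lick}).
We argue in the opposite direction, starting from an embedding of $P\#{-P}$ and allowing a homology cobordism.

\begin{prop}\label{diagram}
There is a link $T\cup R\subset S^3$ with the following properties.
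\begin{enumerate}
\item Each of $T$ and $R$ is an unlink. They have the same number $k$ of components, and the matrix of linking numbers between $T$ and $R$ is unimodular.
\item If $Y_0$ is the result of $0$-surgery on all components of $T\cup R$, then there is a homology cobordism $C$ from $Y_0$ to $P\#{-P}$ such that $\pi_1(C)$ is normally generated by $\pi_1(Y_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P^\circ$ be $P$ minus an open ball.
It is a fiber of the 5-twist spun trefoil~\cite{Zee}, so $Q=P^\circ\times[0,1]$ embeds smoothly in $S^4$.
The boundary of $Q$ is $P\#{-P}$.
This manifold has an orientation-reversing diffeomorphism, so we need not keep track of its orientation.

A Heegaard splitting of genus 2 gives $Q$ a handle decomposition with one 0-handle, two 1-handles and two 2-handles.
Graphs in $S^4$ are unknotted.
The closure of the complement of the 0-handle and the 1-handles is therefore $N^*=\natural^2(S^2\times D^2)$, whose Kirby diagram is a $0$-framed unlink $T_0$.
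The cores of the 2-handles of $Q$ are two disjoint disks $F\subset N^*$.
Surgery on $\beta=\d F\subset\d N^*$, with the framing induced by $F$, gives $P\#{-P}$.

\medskip
\emph{Step 1: replacing $\beta$ by a ribbon link.}
The manifold $N^*$ is a regular neighborhood of two spheres joined by an arc.
Make $F$ transverse to the spheres and disjoint from the arc.
Then $F$ meets a thin copy of $N^*$ in normal disks to the spheres, that is, in cocores of the 2-handles.
In the diagram, the boundaries of these disks are meridians of $T_0$, and the framing that they induce is the $0$-framing.
The rest of $F$ lies in a collar $\d N^*\times[0,1]$, with these meridians at the bottom and $\beta$ at the top.

Isotope $F$ in the collar so that the minima come first, the saddles are disjoint bands in a single level, and the maxima come last (see~\cite{KSS}).
Just above the minima, the level link $O$ consists of the meridians and of some split trivial circles.
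Thus $O$ is an unlink in the diagram.

Form a graph whose vertices are the components of $O$ and whose edges are the bands.
Each of the two disks of $F$ corresponds to a connected component of this graph.
Choose a spanning tree in each component, and push the bands of these trees below the others.
Let $\beta'$ be the level link between the two groups of bands.
The part of $F$ below $\beta'$ consists of two disks.
The part above is therefore a concordance from $\beta'$ to $\beta$ in $\d N^*\times[0,1]$.
By general position, the bands miss the surgery solid tori, so that $\beta'$ is a band sum of the components of $O$ in $S^3\setminus T_0$.
The framing that $F$ induces on $\beta'$ is the $0$-framing.

Let $Y_0$ be the $0$-surgery on $T_0\cup\beta'$.
Surgery along the concordance gives a homology cobordism $C$ from $Y_0$ to $P\#{-P}$.
The group $\pi_1(C)$ is a quotient of the fundamental group of the exterior of the concordance.
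Killing the meridians in the latter group gives $\pi_1(\d N^*)$.
Both the meridians and a set of generators of $\pi_1(\d N^*)$ are represented by loops in $\d N^*\setminus\beta'$.
Hence $\pi_1(Y_0)$ normally generates $\pi_1(C)$.

\medskip
\emph{Step 2: removing the bands.}
We use the usual diagram for a ribbon disk exterior~\cite[Section~6.2]{GS}.
For each band of the two trees, take a thin disk that contains the core of the band and is perpendicular to the band.
Extend it slightly at both ends, so that it is pierced once by each of the two components of $O$ that the band joins.
Let $f$ be the union of the boundaries of these disks.

We claim that $0$-surgery on $T_0\cup f\cup O$ gives $Y_0$.
Consider a band joining $O_1$ to $O_2$, and slide $O_1$ over $O_2$ along it.
The corresponding component of $f$ becomes a $0$-framed meridian of $O_2$, so it can be deleted together with $O_2$.
Doing this for all the bands leaves $T_0\cup\beta'$, which proves the claim.

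The thin disks are disjoint from one another and from $T_0$, so $T=T_0\cup f$ is an unlink.
Set $R=O$.
The linking matrix of $T\cup R$ has zero diagonal blocks, and it is unimodular because $Y_0$ is a homology sphere.
So its off-diagonal block is square and unimodular.
\end{proof}

We fix $T$, $R$, $k$ and $Y_0$ for the rest of the paper.

\section{Constructing the Stein domains}\label{sec:stein}

The plan is to use $R$ as a set of 1-handles and $T$ as a set of 2-handles.
There are two difficulties.
A $0$-framed unknot cannot be the attaching circle of a Stein handle, and a Legendrian approximation of $R$ acquires unwanted twists.
We overcome the first by letting each component of $T$ run through an extra 1-handle as a Whitehead curve.
We overcome the second with the help of the handles that carry the lattice $A_{n-1}$.
We pass freely between Weinstein and Stein structures~\cite{CE}.

\subsection{The building block}

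Let $a$ and $b$ be closed geodesics on a flat torus that meet exactly once.
Let $V_n$ be the Weinstein domain obtained from $D^*T^2$ by attaching 2-handles along the conormal lift of $a$ and along the conormal lifts $\mu_1,\dots,\mu_n$ of $n$ nearby parallel copies of $b$.
The copies of $b$ all have the same co-orientation.

\begin{lemma}\label{block}
For a suitable choice of co-orientations, and up to Weinstein homotopy, $V_n$ embeds symplectically in the standard $4$-ball blown up at $n$ points.
\end{lemma}

\begin{proof}
We use almost toric fibrations~\cite{Sym,Evans}.
Start with the moment triangle $\{p_1\geq0,\ p_2\ge0,\ p_1+p_2\le\rho\}$ of a large ball.
A nodal trade at the origin creates a node on the diagonal.
Next make $n$ almost toric blow-ups of size $1$ along the edge $p_2=0$, in the region $p_1>1$.
These create $n$ nodes with common eigenline $p_2=1$.
All the eigenlines pass through $o=(1,1)$.
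Slide the nodes along their eigenlines until they are close to $o$.

When all eigenlines pass through a regular point $o$, the preimage of a suitable disk about $o$ containing the nodes is a Weinstein domain.
It is obtained from the disk cotangent bundle of the fiber over $o$ by attaching one handle for each node, along the conormal lift of a geodesic in the vanishing class~\cite{STW}.
In our case the vanishing classes are $(1,-1)$, once, and $(0,1)$, $n$ times.
These two classes form a basis of $H_1(T^2)$, so the domain is $V_n$.
\end{proof}

We also need a smooth picture of $V_n$.
Decompose $D^*T^2$ using a Morse function on $T^2$ with four critical points, whose maximum lies off the geodesics; see~\cite{Gompf,Acu}.
The resulting Kirby diagram is the Borromean rings, with two dotted components and one $0$-framed component $t$.
The lift of $a$ is a meridian of the first dotted circle.
The $\mu_j$ are parallel, unlinked meridians of the second dotted circle, which we call $m$.
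The contact framing of a conormal lift agrees with the framing given by the torus $T^2\times\{\mathrm{pt}\}\subset T^3$ that contains it.
So all these meridians have framing $-1$.

The 1-handles and the handle along $a$ form a Stein domain $V_0$ diffeomorphic to $S^1\times B^3$.
Canceling the first dotted circle against its meridian turns $m\cup t$ into a Whitehead link, and $t$ keeps framing $0$.

Now take the boundary connected sum $U_n$ of $k$ copies of $V_n$, and let $M=\d(\natural^kV_0)$.
From here on, $m$ and $t$ denote the $k$-component links formed by the $k$ copies.
We record what we need about $U_n$.
\begin{itemize}
\item[(i)] The domain $U_n$ is obtained from $\natural^kV_0$ by attaching Weinstein handles along a Legendrian link $\Lambda=t\cup\{\mu_{ij}\}\subset M$, where $1\le i\le k$ and $1\le j\le n$.
\item[(ii)] Smoothly, $M$ is $0$-surgery on the unlink $m=m_1\cup\dots\cup m_k$.
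The link $t$ is a $0$-framed unlink in $S^3$, and all linking numbers between $t$ and $m$ vanish.
The $\mu_{ij}$ are $(-1)$-framed meridians of $m_i$.
\item[(iii)] There is a regular neighborhood $H$ of a graph in $S^3\setminus t$ that contains $m$, the $\mu_{ij}$ and their meridional disks, and in which each $m_i$ is null-homotopic.
Neither $H$ nor $t$ depends on $n$.
\item[(iv)] Up to Weinstein homotopy, $U_n$ embeds symplectically in the ball blown up at $kn$ points.
\end{itemize}
For (iii), recall that $m_i$ is obtained by one crossing change from the boundary of a disk disjoint from $t$.
Take a neighborhood of these disks and of the arcs along which the crossings are changed.
For (iv), use Lemma~\ref{block} in $k$ disjoint balls, and join the resulting domains by 1-handles along isotropic arcs.

\subsection{Legendrian bands}

We will use the following standard form of the Legendrian band sum (compare~\cite{DG}).
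A \emph{small unknot} is the standard Legendrian unknot with $\tb=-1$ in a Darboux chart, together with its obvious spanning disk.

\begin{lemma}\label{band}
Let $K$ be a Legendrian knot, and let $K'$ be a small unknot whose disk $D'$ is disjoint from $K$.
Let $B$ be a band from $K$ to $K'$ whose interior misses $K\cup D'$.
For every sufficiently large $j$, the band sum along $B$, with $j$ left-handed full twists added to $B$, has a Legendrian representative.
This representative agrees with $K\cup K'$ away from a small neighborhood of $B$.
It is Legendrian isotopic to $K$ by an isotopy supported near $B\cup D'$.
\end{lemma}

\begin{proof}
Create a cusp on $K$ by a Legendrian Reidemeister move.
Approximate the core of $B$ by a Legendrian arc that runs from this cusp to a cusp of $K'$.
Remove the two cusps, and join the loose ends by the arc and its Reeb push-off.
This gives a band sum along a band that differs from $B$ by some number of half twists.
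A Reidemeister~I move at the foot of the band changes this number by one, so we may assume that it is even.
Each zigzag added to the arc adds one left-handed full twist to the band.
Finally, sliding $K'$ back along the arc is a Legendrian isotopy to $K$.
\end{proof}

\subsection{The construction}\label{construction}

\emph{The link $r$.}
Both $T$ and $t$ are unlinks with $k$ components, so we may isotope $T\cup R$ until $T=t$.
The components of $R$ bound disjoint disks transverse to $t$.
Each disk meets $t$, because the linking matrix is unimodular.
Shrink each disk to a chain of small meridional disks of $t$ joined by bands.
Since $H$ is a neighborhood of a graph, we may assume that these chains miss $H$.
In particular, we can regard them as subsets of $M$.

Make the meridians of $t$ into small unknots, and apply Lemma~\ref{band} to the bands one at a time.
We obtain a Legendrian link $r\subset M$, disjoint from $t$ and $H$, with two properties.
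\begin{itemize}
\item If $t$ is ignored, $r$ is Legendrian isotopic in $M$ to a split union of $k$ small unknots.
\item Smoothly, $t\cup r$ is obtained from $T\cup R$ by adding an \emph{even} number of left-handed full twists to each band.
\end{itemize}
Let $2q$ be the total number of added twists.

\medskip
\emph{The circles $c_j$.}
For each added twist, choose a small unknot that encircles the corresponding band of $r$, away from $t$ and $H$.
Call these unknots $c_1,\dots,c_{2q}$.
Number them so that $c_{2l-1}$ and $c_{2l}$ are adjacent parallel circles around the same band.
Blowing down a $(-1)$-framed circle adds a right-handed full twist, and each $c_j$ has linking number zero with $r$.
Therefore
\begin{equation}\label{eq:Y0}
\text{surgery on $t\cup r\cup c_1\cup\dots\cup c_{2q}$, with framings $0,0,-1,\dots,-1$, gives $Y_0$.}
\end{equation}

\medskip
\emph{The link $\Lambda'$.}
Let $n\ge2q$, and number the meridians $\mu_{1j}$ in their order along $m_1$.
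For $j\le2q$, join $\mu_{1j}$ to $c_j$ by a band $B_j$.
Choose these bands disjoint from one another, with interiors that miss $m$, $t$, $r$, and the disks bounded by the $\mu_{ij}$ and the $c_j$.
Choose the cores of $B_{2l-1}$ and $B_{2l}$ to be parallel.

Orient $\mu_{1,2l-1}$ and $\mu_{1,2l}$ in parallel.
The band sums then orient $c_{2l-1}$ and $c_{2l}$.
We require these two orientations to be \emph{opposite}.
This can be arranged by adding a half twist to one of the two bands.

Apply Lemma~\ref{band} to each $B_j$, and call the resulting Legendrian knot $\mu'_{1j}$.
The full twists added in this step will play no role.
Let $\Lambda'$ be the link obtained from $\Lambda$ by replacing $\mu_{1j}$ with $\mu'_{1j}$ for $j\leq 2q$.
It is disjoint from $r$.
If $r$ is ignored, $\Lambda'$ is Legendrian isotopic to $\Lambda$ in $M$.
None of these choices depends on $n$: increasing $n$ only adds more meridians of $m$.

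\medskip
\emph{The domain $W_n$.}
Contact $(+1)$-surgery on a small unknot has the same effect on the boundary as attaching a Weinstein 1-handle~\cite{DG}.
So contact $(+1)$-surgery on $r$ turns $M$ into the boundary of $\natural^kV_0$ with $k$ new 1-handles.
The link $\Lambda'$ is a Legendrian link in this boundary.
Define $W_n$ by attaching Weinstein 2-handles along it.
The Kirby diagram of $W_n$ has dotted circles $m\cup r$ and 2-handles $\Lambda'$.
The framings are $0$ on $t$ and $-1$ on the other components of $\Lambda'$.

\subsection{Properties of the examples}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Attach 2-handles to $W_n$ along Legendrian push-offs of the components of $r$.
They cancel the $k$ new 1-handles, and what remains is $\natural^kV_0$ with handles along $\Lambda'$.
Since $\Lambda'$ is Legendrian isotopic to $\Lambda$ in $M$, this is $U_n$ up to Weinstein homotopy.
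A homotopy of Weinstein domains identifies their completions~\cite{CE}, so after rescaling $W_n$ embeds in $U_n$.
Part (2) now follows from (iv).

For part (1), we read off the cellular chain complex from the diagram.
The handles $t$ run algebraically zero times over $m$, and they run over $r$ according to a unimodular matrix.
The handle $\mu_{ij}$, or $\mu'_{1j}$, runs algebraically once over $m_i$, and zero times over all other 1-handles.
Hence $H_1(W_n)=0$, and
\[
H_2(W_n)=\Big\{\textstyle\sum x_{ij}\mu_{ij}\ :\ \sum_jx_{ij}=0\text{ for each }i\Big\},
\]
where we drop the primes.
These handles have framing $-1$ and pairwise linking number zero, so the lattice is $A_{n-1}^{\oplus k}$.

In $U_n$, the attaching circles $\mu_{ij}$ and $\mu_{il}$ are Legendrian isotopic through parallel copies.
So $c_1(U_n)$ vanishes on the class $\mu_{ij}-\mu_{il}$.
Thus $c_1(W_n)$ vanishes on $H_2(W_n)$, and it is zero because $H_1(W_n)=0$.
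\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonbounding}]
We show that $Y_n$ is a large surgery on a link in $Y_0$ with null-homotopic components.

A surgery diagram for $Y_n$ is obtained from the Kirby diagram of $W_n$ by replacing the dots with zeros.
Blow down all the meridians $\mu_{ij}$ that were not modified.
This changes nothing except the framings of $m$, which become $n-2q$ on $m_1$ and $n$ on the other components.

Next, isotope each $\mu'_{1j}$ to $c_j$ by retracting its meridional disk along the band.
This drags a finger of $m_1$ along the core $\gamma_j$ of $B_j$, and the tip of the finger clasps $c_j$.
Let $L$ be the link into which $m$ is carried.
By~\eqref{eq:Y0}, $Y_n$ is obtained by surgery on $L\subset Y_0$.
The link $L$ does not depend on $n$, and each of its framings equals $n$ plus a constant.

The set $H$ is disjoint from $t$, $r$ and the $c_j$, so it can be regarded as a subset of $Y_0$.
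By (iii), each $m_i$ is null-homotopic in $Y_0$.
This deals with all components of $L$ except the first.

The first component is homotopic to the loop obtained from $m_1$ by inserting the loops $\gamma_jx_j\gamma_j^{-1}$.
Here $x_j$ is the positive meridian of $c_j$, for the orientation fixed in Section~\ref{construction}.
Since $c_j$ has framing $-1$, its meridian is homotopic in $Y_0$ to its $0$-framed longitude.
The circles $c_{2l-1}$ and $c_{2l}$ cobound an annulus that misses the rest of the surgery link in~\eqref{eq:Y0}, and they are oppositely oriented.
Moreover, the arcs $\gamma_{2l-1}$ and $\gamma_{2l}$ are parallel and start at adjacent points of $m_1$.
So the loops inserted for $j=2l-1$ and $j=2l$ are consecutive, and they are inverse to each other in $\pi_1(Y_0)$.
The first component of $L$ is therefore homotopic to $m_1$, and hence null-homotopic.

By part (1) of Theorem~\ref{main}, $Y_n$ is a rational homology sphere.
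Choose $n_0\geq\max(2,2q)$ so large that Lemma~\ref{large} applies to $L$ for all $n\ge n_0$.
Propositions~\ref{transfer} and~\ref{diagram} then show that $Y_n$ does not have property~(A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (3), and of Corollary~\ref{strong}]
Everything except the last sentence of the corollary follows from Theorems~\ref{obstruction} and~\ref{nonbounding}.

Let $Z$ be a strong cobordism from $(Y_n,\xi_n)$ to $(S^3,\xi_{\std})$.
Then $W_n\cup Z$ is a blow-up of the ball.
So $b_2^+(Z)=0$, and the finite group $H_1(Y_n)$ surjects onto $H_1(Z)$.
If $\pi_1(Z)$ were abelian, the manifold $-(Z\cup B^4)$ would show that $Y_n$ has property~(A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sums}]
Write $Y'=\d W'$.
Capping off the binding embeds $W'$ in a blow-up of the ball~\cite{GaySt}, and so $W_n\natural W'$ embeds in one as well.

The manifold $-W'$ is positive definite, and $\pi_1(Y')\to\pi_1(W')$ is onto.
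The boundary sum of $Y_n\times[0,1]$ and $-W'$ is therefore a positive definite cobordism from $Y_n\#Y'$ to $Y_n$, whose fundamental group is a quotient of $\pi_1(Y_n\#Y')$.
If $Y_n\#Y'$ had property~(A), gluing on this cobordism would show that $Y_n$ has it too.
Now apply Theorems~\ref{nonbounding} and~\ref{obstruction}.
\end{proof}

\section{Vanishing of the homological obstructions}\label{sec:homology}

If $X$ is a symplectic blow-up of the ball, then $H_2(X)$ has a basis of exceptional classes $e_a$.
They satisfy $e_a\cdot e_b=-\delta_{ab}$ and $\langle c_1,e_a\rangle=1$, and each has positive area.

\begin{proof}[Proof of Theorem~\ref{invisible}]
Embed $W_n$ in the ball $X$ blown up at $kn$ points, and let $Z_n$ be the closure of the complement.
This is a strong cobordism from $(Y_n,\xi_n)$ to $(S^3,\xi_{\std})$.

A class in $H_2(X)$ with square $-2$ and $c_1=0$ has the form $e_a-e_b$.
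A copy of $A_{n-1}$ spanned by such classes consists of all vectors with coordinate sum zero on some set of $n$ indices.
Orthogonal copies use disjoint sets of indices.
So we can label the exceptional classes as $e_{ij}$ in such a way that
\[
H_2(W_n)=\Big\{\textstyle\sum x_{ij}e_{ij}\ :\ \sum_jx_{ij}=0\text{ for each }i\Big\}\subset H_2(X).
\]
By excision and duality, and since $H_1(W_n)=0$, the sequence of the pair $(X,Z_n)$ becomes
\[
0\longrightarrow H_2(Z_n)\longrightarrow H_2(X)\longrightarrow\Hom(H_2(W_n),\ZZ)\longrightarrow H_1(Z_n)\longrightarrow0.
\]
The sublattice $H_2(W_n)$ is primitive, so $H_1(Z_n)=0$.
The group $H_2(Z_n)$ is its orthogonal complement, which has the basis $h_i=\sum_je_{ij}$.
This proves the first assertion.

Now let $W$ be any weak filling of $(Y_n,\xi_n)$.
Make it strong along $Y_n$ by adding a collar, and glue on $Z_n$.
The result $X'$ is a filling of $(S^3,\xi_{\std})$, so it is a blow-up of the ball.
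In particular, $\d W$ is connected.

Write $h_i=\sum_a y_{ia}e_a$ in $H_2(X')$.
Then $\sum_a y_{ia}^2=n=\sum_a y_{ia}$, so every $y_{ia}$ is $0$ or $1$.
Since the $h_i$ are orthogonal, their supports are disjoint.
The sequence of the pair $(X',W)$ reads
\[
0\longrightarrow H_2(W)\longrightarrow H_2(X')\longrightarrow\Hom(H_2(Z_n),\ZZ)\longrightarrow H_1(W)\longrightarrow0.
\]
It follows that $H_1(W)=0$, and that $H_2(W)$ is the orthogonal complement of the $h_i$.
This complement is $A_{n-1}^{\oplus k}\oplus\langle-1\rangle^{\oplus s}$, where $s$ is the number of classes $e_a$ outside the supports of the $h_i$.
The class $c_1$ vanishes on the first summand.
This proves (3), apart from its last sentence.

We also have $b_3(W)=b_1(W,\d W)=0$, and $W$ is negative definite, so $\chi(W)+\sigma(W)=1$.
Suppose that a connected closed symplectic surface of genus $g$ in $W$ represents the class $\sum x_ae_a$.
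The adjunction formula gives $2-2g=\sum x_a(x_a+1)$.
If $g>0$, then every $x_a$ is $0$ or $-1$, and the class cannot have positive area.
This proves (1).

For (2), we use Echeverria's theorem: in monopole Floer homology, the map induced by a strong cobordism, with its canonical spin$^c$ structure, takes the contact class of the convex end to that of the concave end~\cite{Ech}.
This map commutes with $U$, and the class of $(S^3,\xi_{\std})$ lies in the image of every power of $U$.
Hence so does the class of $(Y_n,\xi_n)$.
The statement carries over to Heegaard Floer homology under the isomorphisms of~\cite{TaubesV,CGH}, which respect $U$ and the contact classes.

Finally, suppose that $W$ is Stein and that $s>0$.
We argue as for planar manifolds (compare~\cite[Corollary~1.9]{GGP} and the discussion preceding it).
Let $e\in H_2(W)$ satisfy $e\cdot e=-1$ and $\langle c_1,e\rangle=1$.
Let $\mathfrak s$ be the canonical spin$^c$ structure of $W$, and let $\mathfrak s'$ be the one with $c_1(\mathfrak s')=c_1(\mathfrak s)+2\,\mathrm{PD}(e)$.
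They are distinct, they have the same restriction to $Y_n$, and $c_1(\mathfrak s')^2=c_1(\mathfrak s)^2$.

View $W$ minus a ball as a cobordism from $-Y_n$ to $-S^3$.
It is negative definite with $b_1=0$, so both spin$^c$ structures induce isomorphisms on $HF^\infty$~\cite{OSd}.
These isomorphisms have the same degree, so they agree over $\ZZ/2$.
By (2), $c^+(\xi_n)$ comes from $HF^\infty$, and so it has the same image under the two maps on $HF^+$.
For a Stein filling, however, this image is non-zero for the canonical spin$^c$ structure and zero for every other one~\cite{Pla,Ghi}.
This contradiction shows that $s=0$.
\end{proof}

\end{document}
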